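\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\rR}{\mathrm R}
\newcommand{\rH}{\mathrm H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Cohb}{\mathrm{Coh}^{\mathrm b}}
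\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Mod}{\textrm{-}\mathrm{Mod}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\RcHom}{\rR\mathcal H\!\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title[A short proof of GAGA for higher stacks]{A short proof of the GAGA theorems\\ for higher stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the GAGA theorems of Porta and Yu for higher algebraic stacks, over the complex numbers and over affinoid algebras.
When a proper scheme surjects onto a proper stack, we show that every coherent sheaf on the stack, algebraic or analytic, has a finite filtration whose graded pieces embed in direct images from the scheme.
The filtration comes from Nakayama's lemma and a count of lengths.
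It takes the place of generic flatness, cohomological descent and the direct image theorem for analytic stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many moduli problems can be posed both algebraically and analytically, and their solutions are usually stacks.
To move between the two settings, one needs Serre's comparison theorems \cite{Serre} for stacks.
Porta and Yu \cite{PY} established them for higher stacks.
In this paper, we deduce their theorems from the case of schemes by an elementary argument.

Let us first fix the meaning of a few words.
``Stack'' stands for higher geometric stack in the sense of \cite{PY}.
``Analytic'' covers both complex analytic geometry and Berkovich geometry over a non-archimedean field $k$.
The letter $A$ denotes $\C$ in the first case and a $k$-affinoid algebra in the second, with the conventions of \cite[\S 3]{PY}.
We write $\Coh(X)$ for the $\infty$-category of unbounded complexes on $X$ with coherent cohomology sheaves, and $\Coh^+(X)$ for its bounded below part.

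After recalling the setting in Section~\ref{sec:setting}, we introduce our tool in Section~\ref{sec:filtration}.
Given a proper stack $X$, a surjection $p\colon P\to X$ from a proper scheme and a coherent sheaf $\cF$ on $X$, put
\[ \cF_0=\cF,\qquad \cF_{n+1}=\ker(\cF_n\to p_*p^*\cF_n). \]
We show that this sequence reaches zero, and likewise on $X\an$.
The two GAGA theorems follow in Section~\ref{sec:GAGA}.

\begin{thm}[GAGA-1, Theorem~\ref{thm:GAGA1}]\label{intro:1}
For a proper morphism $f\colon X\to Y$ between higher algebraic stacks locally of finite presentation over $A$, and for every $\cF\in\Coh^+(X)$, we have $\rR f_*\cF\in\Coh^+(Y)$, and the comparison morphism
\[ (\rR f_*\cF)\an\longrightarrow \rR f\an_*\cF\an \]
is an equivalence.
\end{thm}

\begin{thm}[GAGA-2, Corollary~\ref{cor:GAGA2}]\label{intro:2}
For every higher algebraic stack $X$ proper over $A$, analytification is an equivalence of $\infty$-categories
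\[ \Coh(X)\xrightarrow{\ \sim\ }\Coh(X\an). \]
\end{thm}

The first comes from the filtration by dimension shifting.
For the second we use the filtration twice.
Applied to an analytic sheaf, it reduces us to subsheaves of algebraic sheaves.
Applied to the quotient by such a subsheaf, it shows that the subsheaf is algebraic.
Three auxiliary statements are proved in Section~\ref{sec:appendices}.

\begin{rem}
These are Theorems 1.2 and 1.3 of \cite{PY}, with the same hypotheses and the same definition of properness.
Along the way we also prove the algebraic half of \cite[Theorem 1.1]{PY}, the coherence of proper direct images for locally noetherian stacks.
Its analytic half, which concerns stacks that need not be algebraizable, is an ingredient of the original proof of GAGA.
We neither use it nor reprove it.
\end{rem}

\medskip
\paragraph{\textbf{Related works}}
Comparing $\cF$ with $p_*p^*\cF$ for a proper surjection $p$ is Grothendieck's method \cite{EGA3,SGA1}.
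For schemes one can take $p$ birational, so the two sheaves agree generically.
For Artin 1-stacks, Olsson \cite{Olsson} constructed proper coverings by schemes, but these are far from birational.
The usual remedy is to find a dense open substack over which $p$ is flat, to use descent along the \v Cech nerve of $p$ there, and to treat the complement by noetherian induction.
We refer to Conrad \cite{ConradFormal} and Alper--Hall--Lim \cite{AHL} for this approach in formal geometry, and to Hall \cite[Appendix A]{Hall11} in complex geometry.

The closest work is \cite{PY}, which carries out this plan for higher stacks.
It requires generic flatness for higher stacks (\S 8.1 there), flat cohomological descent with its spectral sequence (\S 8.2), flatness results for Stein algebras (\S 8.3), and the theory of proper analytic stacks up to the direct image theorem (\S 4 and \S 5.3).
None of these occurs below, and we need no noetherian induction on substacks.
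We keep from \cite{PY} the foundations, the induction on the geometric level, and the use of truncations to reach unbounded complexes.
The proof of full faithfulness is Serre's, as it is in \cite{PY}.

Our filtration is an underived relative of the nilpotence of Adams towers for descendable algebras (Mathew \cite{Mathew}, Bhatt--Scholze \cite[\S 11]{BS}), although we use no result of that theory.
Other proofs of GAGA for schemes or algebraic spaces are given in \cite{Hall18,CS,Wang}.
For other finiteness theorems on algebraic stacks, see \cite{Faltings,HallLi}.

\section{Coherent sheaves on higher stacks}\label{sec:setting}

In this section, we recall the formalism in which the theorems are stated, and the classical results that we quote.

\subsection{Notations}

A \emph{chart} of a stack $X$ is a smooth morphism $U\to X$ with $U$ affine or Stein, or a quasi-smooth morphism with $U$ affinoid, according to the setting.
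The stable $\infty$-category $\cO_X\Mod$ consists of hypercomplete sheaves of complexes of $\cO_X$-modules on the site of charts.
Thus the cohomology sheaves $\cH^i$ detect equivalences.
We write $\Coh(X)$, and $\QCoh(X)$ in the algebraic case, for the full subcategory where all $\cH^i$ are coherent, respectively quasi-coherent.
Superscripts such as $+$, $\mathrm b$, $\ge a$ and $[a,b]$ indicate cohomological bounds.
It will not matter whether bounds are imposed locally or globally, because the proofs reduce to quasi-compact stacks.
By a \emph{coherent sheaf} we mean an object of $\Coh^{[0,0]}(X)$.

We use the following standard features of this formalism (cf.\ \cite[\S 5.1, \S 6]{PY}).
\begin{enumerate}[(a)]
\item Restriction along a smooth morphism is t-exact.
Vanishing and (quasi-)coherence can be tested on an atlas.
On schemes and analytic spaces, coherent sheaves and their cohomology are the usual ones.
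In particular, coherent sheaves are acyclic on charts.
\item For $f\colon X\to Y$ we have $(\rR f_*\cF)(V)=\rR\Gamma(X\times_YV,\cF)$.
So $\rR f_*$ is left t-exact, and compatible with composition and with restriction to charts of $Y$.
The functor $f_*=\rR^0f_*$ has a left adjoint $f^*$, which on coherent sheaves is the ordinary pullback, chart by chart.
\item Analytification preserves fiber products and smooth coverings.
On $\Coh(X)$ it is computed chart by chart, so it is t-exact, by the flatness of $U\an\to U$ for a scheme $U$.
The comparison morphism is compatible with composition and with restriction to charts of the target.
\end{enumerate}

The set of points $|X|$ is the colimit of the underlying sets of all representable stacks over $X$.
If $X\to Y$ is a surjective morphism of algebraic stacks, then $|X|\to|Y|$ is surjective, and so is $|X\an|\to|Y\an|$ when we work over $A$.
Indeed, atlases reduce both assertions to schemes.

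For a coherent sheaf $\cF$, let $\Supp\cF\subset|X|$ be the set of points where the fiber of $\cF$ is nonzero.
Then $\Supp f^*\cF=f^{-1}(\Supp\cF)$ for every $f$.
By Nakayama's lemma, the support on a scheme or an analytic space is the zero set of the annihilator.
In particular, a coherent sheaf with empty support is zero.

\subsection{Proper morphisms}

\begin{defin}[{\cite[Definitions 4.7, 4.8]{PY}}]\label{def:proper}
A \emph{proper covering} of an algebraic stack $X$ over a scheme $S$ is a surjective $S$-morphism $P\to X$ from a proper $S$-scheme.
For $n\ge0$, an $n$-representable morphism $f\colon X\to Y$ is \emph{proper} when
\begin{enumerate}[(i)]
\item the $(n-1)$-representable morphism $\Delta_f\colon X\to X\times_YX$ is proper, and
\item $Y$ has an atlas $\{Y_i\}$ such that each $X\times_YY_i$ has a proper covering over $Y_i$.
\end{enumerate}
For $n=-1$, that is, for affine morphisms, proper means finite.
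\end{defin}

Condition (ii) is preserved by base change, and hence, by induction on $n$, so is properness.
We shall use the graph factorization of a $Y$-morphism $T\to X$:
\begin{equation}\label{eq:graph}
T\longrightarrow T\times_YX\longrightarrow X.
\end{equation}
The first arrow is a base change of $\Delta_f$, and the second is a base change of $T\to Y$.

\subsection{The case of schemes}

A coherent sheaf on $X\an$ is called \emph{algebraizable} if it is isomorphic to $\cG\an$ for a coherent sheaf $\cG$ on $X$.

\begin{thm}\label{thm:schemes}
Let $g\colon P\to T$ be a proper morphism of locally noetherian schemes and let $\cG$ be a coherent sheaf on $P$.
\begin{enumerate}[(i)]
\item The sheaves $\rR^ig_*\cG$ are coherent.
\item If $T$ is locally of finite type over $A$, then $(\rR^ig_*\cG)\an\xrightarrow{\sim}\rR^ig\an_*\cG\an$ for all $i$.
\item If $T=\Spec A$, then every coherent sheaf on $P\an$ is algebraizable.
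\end{enumerate}
\end{thm}

Part (i) is \cite[3.2.1]{EGA3}.
Parts (ii) and (iii) are \cite[XII, 4.2 and 4.4]{SGA1} over $\C$, and are due to K\"opf \cite{Kopf} over an affinoid algebra (see also \cite{ConradAmple}).
These results are also the starting point of \cite{PY}.

Note that (ii) holds on every chart $V$ of $T\an$, as our choice of site requires.
To see this, take $T$ affine.
In the complex case $V$ is locally an open subset of some $(T\times\mathbb A^m)\an$, and in the non-archimedean case $\Spec\cO(V)$ is flat over $T$.
It then suffices to apply the classical statement after the corresponding flat base change.

\section{Filtrations of coherent sheaves}\label{sec:filtration}

In this section, we construct the filtration and derive a devissage lemma from it.

\begin{prop}\label{prop:filtration}
Let $p\colon P\to X$ be a morphism from a noetherian scheme to a locally noetherian algebraic stack, or from a compact analytic space to an analytic stack.
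Assume that $p$ is surjective on points and that $p_*$ preserves coherent sheaves.
For a coherent sheaf $\cF$ on $X$, put
\[ \cF_0=\cF,\qquad \cF_{n+1}=\ker(\cF_n\to p_*p^*\cF_n). \]
Then $\cF_n=0$ for large $n$.
Hence $\cF$ has a finite filtration by coherent subsheaves, each graded piece of which embeds in $p_*\cG$ for some coherent sheaf $\cG$ on $P$.
\end{prop}

\begin{proof}
The sheaves $\cF_n$ are coherent by the assumption on $p_*$.
The unit $\cF_n\to p_*p^*\cF_n$ factors through $\cF_n/\cF_{n+1}$.
By the triangle identity of the adjunction, the identity of $p^*\cF_n$ therefore factors through the epimorphism $p^*\cF_n\to p^*(\cF_n/\cF_{n+1})$.
So this epimorphism is an isomorphism.
As $p$ is surjective, we get
\begin{equation}\label{eq:supports}
\Supp(\cF_n/\cF_{n+1})=\Supp\cF_n .
\end{equation}

Let $x$ be a point of a chart $U$.
In the algebraic and non-archimedean cases, put $R=\cO(U)$ and $M_n=\cF_n(U)$.
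In the complex case, put $R=\cO_{U,x}$ and let $M_n$ be the stalk of $\cF_n|_U$ at $x$.
The $M_n$ form a decreasing sequence of finite modules over the noetherian ring $R$.
By \eqref{eq:supports}, together with the Nullstellensatz in the analytic cases, $M_n/M_{n+1}$ and $M_n$ have the same support in $\Spec R$.

These supports are closed and decreasing, so they equal a fixed set $Z$ for all $n\ge n_0$.
Suppose that $Z$ is nonempty, and let $\mathfrak p$ be a minimal prime in it.
Then $(M_{n_0})_{\mathfrak p}$ has finite length, while $(M_n/M_{n+1})_{\mathfrak p}\neq0$ for all $n\ge n_0$.
This is absurd.
Thus $M_{n_0}=0$, and $x$ lies outside the support of $\cF_{n_0}$.

We have shown that $\bigcap_n\Supp\cF_n=\emptyset$.
The sets $p^{-1}(\Supp\cF_n)=\Supp p^*\cF_n$ are closed and decreasing in the quasi-compact space $P$, so one of them is empty.
For that $n$, the surjectivity of $p$ gives $\cF_n=0$.
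\end{proof}

\begin{lem}[devissage]\label{lem:devissage}
Let $p\colon P\to X$ be a surjective morphism from a noetherian scheme to a locally noetherian algebraic stack, such that $\rR p_*$ sends $\Coh^+(P)$ to $\Coh^+(X)$.
Let $\cD$ be a stable $\infty$-category with a t-structure, $\cB$ a Serre subcategory of its heart, and $\Phi\colon\Coh^+(X)\to\cD$ an exact and left t-exact functor.
Assume that $\cH^i\Phi(\rR p_*\cG)\in\cB$ for all $i$ and all coherent sheaves $\cG$ on $P$.
Then $\cH^i\Phi(\cF)\in\cB$ for all $i$ and all $\cF\in\Coh^+(X)$.
\end{lem}

\begin{proof}
After a shift, we need only consider $\cF\in\Coh^{\ge0}(X)$.
We use induction on $i$, treating all such $\cF$ at once.
For $i<0$ we have $\cH^i\Phi(\cF)=0$.
Assume the assertion in degree $i-1$.

The condition $\cH^i\Phi(\cF)\in\cB$ is stable under extensions.
It holds for $\tau_{\ge1}\cF$, by the induction hypothesis applied to $(\tau_{\ge1}\cF)[1]$.
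So we may suppose that $\cF$ is a sheaf.
By Proposition~\ref{prop:filtration}, we may further suppose that $\cF\subset p_*\cG$ for a coherent sheaf $\cG$.
The morphism $\cF\to\rR p_*\cG$ is then injective on $\cH^0$, so its cofiber $\cC$ lies in $\Coh^{\ge0}(X)$.
In the exact sequence
\[ \cH^{i-1}\Phi(\cC)\longrightarrow\cH^i\Phi(\cF)\longrightarrow\cH^i\Phi(\rR p_*\cG), \]
the outer terms belong to $\cB$, and hence so does the middle one.
\end{proof}

\section{GAGA theorems}\label{sec:GAGA}

\subsection{Coherence and comparison of direct images}

We prove the finiteness theorem and the comparison theorem by a single induction.

\begin{thm}\label{thm:GAGA1}
Suppose that $f\colon X\to Y$ is proper, where $X$ and $Y$ are locally noetherian algebraic stacks, and let $\cF\in\Coh^+(X)$.
\begin{enumerate}[(i)]
\item We have $\rR f_*\cF\in\Coh^+(Y)$.
\item If $f$ is a morphism of stacks locally of finite presentation over $A$, then $(\rR f_*\cF)\an\to\rR f\an_*\cF\an$ is an equivalence.
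\end{enumerate}
\end{thm}

\begin{proof}
Call a morphism \emph{good} if it satisfies, for all $\cF$, the conclusion of (i), and also that of (ii) when we work over $A$.
Goodness is stable under composition and local on the target.
Proper morphisms of schemes are good: Theorem~\ref{thm:schemes} covers sheaves, hence bounded complexes, and in degree $i$ the assertions depend only on $\tau_{\le i}\cF$.
So every morphism representable by proper morphisms of schemes is good.

We show by induction on $n$ that a proper $n$-representable morphism $f$ is good.
The case $n=-1$ has just been settled.
Let $n\ge0$.
Working locally, we may suppose that $Y$ is affine and that $X$ has a proper covering $p\colon P\to X$ over $Y$.
The composite $fp$ is good.
So is $p$, because in its factorization \eqref{eq:graph} the first arrow is proper and $(n-1)$-representable, and the second is representable by proper morphisms of schemes.

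For (i), apply Lemma~\ref{lem:devissage} to $\Phi=\rR f_*$, which takes values in $\cD=\QCoh^+(Y)$ by Lemma~\ref{lem:qcoh}.
Take for $\cB$ the coherent sheaves, a Serre subcategory of the quasi-coherent sheaves on the noetherian scheme $Y$.
The hypothesis of the lemma holds because $\Phi(\rR p_*\cG)=\rR(fp)_*\cG$.

For (ii), apply the lemma with $\cD=\cO_{Y\an}\Mod$, with $\cB=0$, and with the left t-exact functor
\[ \Phi(\cF)=\fib\big((\rR f_*\cF)\an\to\rR f\an_*\cF\an\big). \]
To check the hypothesis, consider
\[ (\rR f_*\rR p_*\cG)\an\longrightarrow\rR f\an_*(\rR p_*\cG)\an\longrightarrow\rR f\an_*\rR p\an_*\cG\an. \]
The second arrow is an equivalence because $p$ is good, and the composite is an equivalence because $fp$ is good.
So the first arrow is an equivalence, that is, $\Phi(\rR p_*\cG)=0$.
\end{proof}

\subsection{Algebraization of coherent sheaves}

Throughout this subsection, $X$ is an algebraic stack proper over $A$.

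\begin{prop}\label{prop:ff}
The functor $\Cohb(X)\to\Cohb(X\an)$ is fully faithful.
Its essential image is therefore closed under shifts and extensions, and the kernel of any morphism between algebraizable sheaves is algebraizable.
\end{prop}

\begin{proof}
Let $\cE,\cF\in\Cohb(X)$.
On a chart, $\cE$ is represented by a bounded above complex of finite free modules.
Each cohomology sheaf of $\RcHom(\cE,\cF)$ or of $\RcHom(\cE\an,\cF\an)$ involves only finitely many terms of this complex.
So, by reduction to the case $\cE=\cO$, we find that $\RcHom(\cE,\cF)$ lies in $\Coh^+(X)$ and that its analytification is $\RcHom(\cE\an,\cF\an)$.
Now apply Theorem~\ref{thm:GAGA1} to this complex and to $X\to\Spec A$, and take global sections.
Since $\rR\Gamma((\Spec A)\an,M\an)\simeq M$ for $M\in\Coh^+(\Spec A)$, we obtain full faithfulness.
The remaining assertions follow because analytification is exact and t-exact.
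\end{proof}

\begin{thm}\label{thm:existence}
Every coherent sheaf on $X\an$ is algebraizable.
\end{thm}

\begin{proof}
Choose a proper covering $p\colon P\to X$ over $\Spec A$.
For $A=\C$, one is obtained by restricting a covering from Definition~\ref{def:proper} to a closed point of some $Y_i$.
For general $A$, one is provided by Proposition~\ref{prop:global}.
The space $P\an$ is compact, and $p\an$ is surjective on points.

By Theorem~\ref{thm:schemes}(iii), every coherent sheaf on $P\an$ has the form $\cG\an$.
Theorem~\ref{thm:GAGA1}, applied to the two arrows of \eqref{eq:graph}, gives $p\an_*\cG\an\simeq(p_*\cG)\an$ with $p_*\cG$ coherent.
So Proposition~\ref{prop:filtration} applies to $p\an$ and yields the following statement.
\begin{itemize}
\item[($*$)] Every coherent sheaf on $X\an$ has a finite filtration by coherent subsheaves whose graded pieces embed in algebraizable sheaves.
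\end{itemize}

Algebraizable sheaves are closed under extensions.
By ($*$), it is thus enough to treat a coherent subsheaf $\cF$ of an algebraizable sheaf $\cE$.
Apply ($*$) again, this time to $\cE/\cF$, and take preimages in $\cE$.
We get a chain
\[ \cE=\cE_0\supset\cE_1\supset\dots\supset\cE_N=\cF \]
in which $\cE_{n+1}$ is the kernel of a morphism from $\cE_n$ to an algebraizable sheaf.
By Proposition~\ref{prop:ff} and induction on $n$, every $\cE_n$ is algebraizable, and in particular so is $\cF$.
\end{proof}

\begin{cor}\label{cor:GAGA2}
The functor $\Coh(X)\to\Coh(X\an)$ is an equivalence.
\end{cor}

\begin{proof}
A bounded complex is a finite extension of shifts of its cohomology sheaves.
So Proposition~\ref{prop:ff} and Theorem~\ref{thm:existence} give $\Cohb(X)\simeq\Cohb(X\an)$.
This equivalence is t-exact, so it restricts to equivalences $\Coh^{[-m,n]}(X)\simeq\Coh^{[-m,n]}(X\an)$.
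Analytification commutes with truncations, and we conclude by passing to the limit with Lemma~\ref{lem:complete}.
\end{proof}

\section{Appendices}\label{sec:appendices}

The statements of this section do not depend on Sections~\ref{sec:filtration} and~\ref{sec:GAGA}.
The first two are standard, and we prove them for completeness.

\subsection{Quasi-coherence of direct images}

\begin{lem}\label{lem:qcoh}
If $f\colon X\to Y$ is a proper morphism of algebraic stacks, then $\rR f_*$ sends $\QCoh^+(X)$ to $\QCoh^+(Y)$.
\end{lem}

\begin{proof}
The conclusion holds for all affine morphisms.
Suppose that $f$ is $n$-representable, and use induction on $n$.
We may take $Y$ affine and assume that $X$ has a proper covering.
Then $X$ is quasi-compact, so it has a surjective chart $u\colon U\to X$.
By \eqref{eq:graph}, $u$ is the composite of a proper $(n-1)$-representable morphism and an affine morphism.
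Hence $\rR u_*$ preserves $\QCoh^+$.

Given $\cF_0\in\QCoh^{\ge0}(X)$, put $\cF_{m+1}=\cofib(\cF_m\to\rR u_*(\cF_m|_U))$.
These morphisms are injective on $\cH^0$ because $u$ is a smooth covering, so every $\cF_m$ lies in $\QCoh^{\ge0}(X)$.
The cofiber $\cC_m$ of the connecting morphism $\cF_m[-m]\to\cF_0$ is a finite extension of shifts of the complexes $\rR u_*(\cF_j|_U)$.
As $fu$ is affine, $\rR f_*\cC_m$ lies in $\QCoh^+(Y)$.
Finally, $\rR^if_*\cF_0\simeq\rR^if_*\cC_m$ for $m\ge i+2$, by left t-exactness.
\end{proof}

\subsection{Unbounded complexes}

\begin{lem}\label{lem:complete}
For a locally noetherian algebraic stack or an analytic stack $X$, truncation induces equivalences
\[ \Coh(X)\simeq\lim_m\Coh^{\ge-m}(X),\qquad \Coh^{\ge-m}(X)\simeq\lim_n\Coh^{[-m,n]}(X). \]
\end{lem}

\begin{proof}
Let $(\cF_m)$ be an object of the first limit, and form $\cF=\lim\cF_m$ in $\cO_X\Mod$.
On a chart $U$, acyclicity gives $\rH^i(\cF_m(U))=\cH^i(\cF_m)(U)$, and this group is independent of $m\ge-i$.
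By the Milnor sequence it equals $\rH^i(\cF(U))$.
Hence $\cF\in\Coh(X)$ and $\tau_{\ge-m}\cF\simeq\cF_m$.
The same computation shows that, for $\cE\in\Coh(X)$, the morphism $\cE\to\lim\tau_{\ge-m}\cE$ is an isomorphism on cohomology sheaves, and so an equivalence.
Thus taking limits inverts the first functor.
Taking colimits inverts the second, because $\cH^i$ commutes with filtered colimits.
\end{proof}

\subsection{Global proper coverings}

Definition~\ref{def:proper} provides proper coverings only locally on the base.
Here we patch them together.
This is needed only for Theorem~\ref{thm:existence} over an affinoid algebra.
The statement is due to Olsson \cite{Olsson} for 1-stacks, and the reduction to Zariski coverings is a familiar device (cf.\ \cite{Bhatt}).

\begin{prop}\label{prop:global}
An algebraic stack $X$ proper over a noetherian scheme $S$ has a proper covering over $S$.
\end{prop}

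\begin{proof}
Suppose that $X\to S$ is $n$-representable, and use induction on $n$.
For $n=-1$, the stack $X$ is itself a proper $S$-scheme.

Let $n\ge0$.
For any fppf covering of a noetherian scheme $S$, there is a finite surjection $S'\to S$ which factors through the covering Zariski locally on $S'$ \cite[Tag 0CNX]{Stacks}.
A proper covering of $X_{S'}$ over $S'$ is also one of $X$ over $S$.
So we may suppose that proper coverings exist over the members of a finite open covering of $S$.
By induction on the number of members, we may suppose that $S=S_1\cup S_2$, with proper coverings $P_j\to X_{S_j}$.
Put $W=S_1\cap S_2$.

The morphism $P_1\times_XP_2\to P_1\times_SP_2$ is a base change of the diagonal of $X\to S$.
So the induction hypothesis gives a surjection $Q\to P_1\times_XP_2$, where $Q$ is a scheme proper over $P_1\times_SP_2$, and hence over $W$.
By Chow's lemma \cite[Tag 0200]{Stacks}, we may take $Q$ closed in some $\mathbb P^N_W$.
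For $j=1,2$, the scheme $Q$ then surjects onto $P_j|_W$ and is a closed subscheme of $\mathbb P^N_{P_j}|_W$.
Let $Q_j\subset\mathbb P^N_{P_j}$ be the union of the schematic closure of $Q$ with the reduced preimage of $S_j\setminus W$.
Then $Q_j\to P_j$ is proper and surjective, and $Q_j|_W=Q$.

Glue $Q_1$ and $Q_2$ along $Q$ to obtain a scheme $P$.
It is proper over $S$, because $P|_{S_j}=Q_j$.
The morphism $Q\to P_1\times_XP_2$ identifies the restrictions to $Q$ of the two morphisms $Q_j\to P_j\to X$.
Since $X$ is a Zariski sheaf, we have $X(P)\simeq X(Q_1)\times_{X(Q)}X(Q_2)$.
So these data define an $S$-morphism $P\to X$, which is surjective by construction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} J.~Alper, J.~Hall and D.~B.~Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.

\bibitem{Bhatt} B.~Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra Number Theory 6 (2012).

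\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem{ConradFormal} B.~Conrad, \emph{Formal GAGA for Artin stacks}, preprint.

\bibitem{ConradAmple} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006).

\bibitem{Faltings} G.~Faltings, \emph{Finiteness of coherent cohomology for proper fppf stacks}, J. Algebraic Geom. 12 (2003).

\bibitem{EGA3} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971. Expos\'e XII by M.~Raynaud.

\bibitem{Hall11} J.~Hall, \emph{Generalizing the GAGA principle}, arXiv:1101.5123.

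\bibitem{Hall18} J.~Hall, \emph{GAGA theorems}, arXiv:1804.01976.

\bibitem{HallLi} J.~Hall and O.~Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.

\bibitem{Kopf} U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst. Univ. M\"unster (2), Heft 7 (1974).

\bibitem{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem{Olsson} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).

\bibitem{PY} M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA theorems}, Adv. Math. 302 (2016), arXiv:1412.5166.

\bibitem{Serre} J.-P.~Serre, \emph{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}, Ann. Inst. Fourier 6 (1956).

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

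\bibitem{Wang} Q.~Wang, \emph{The relative GAGA theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

\end{thebibliography}

\end{document}
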